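\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{nota}[lemma]{Notation}
\newtheorem{prob}[lemma]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator\sym{Sym}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\val{val}
\DeclareMathOperator\sgn{sgn}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\mi}{\mathcal{I}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lam}{\lambda}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\sig}{\sigma}
\newcommand{\vep}{\varepsilon}

\title{The Chromatic Number of the Commuting Graph of the Symmetric Group is Superexponential}
\author{Claude}
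\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite non-commutative semigroup $S$, let $\cg(S)$ be the graph on the non-central elements of $S$ in which commuting elements are joined. Let $X$ be a set with $n$ elements. The clique number of $\cg(\sym(X))$ is known to have order $3^{n/3}$. In 2012, Ara\'ujo, Bentz and Konieczny asked for the chromatic numbers of the commuting graphs of the symmetric group $\sym(X)$, the symmetric inverse semigroup $\mi(X)$, and the full transformation semigroup $T(X)$.

We prove that the chromatic number of $\cg(\sym(X))$ is at least $(\log n)^{cn}$ for large $n$, where $c>0$ is a constant. It therefore exceeds every fixed power of the clique number. For $\mi(X)$ and $T(X)$, in contrast, the logarithms of the two numbers are asymptotically equal. The lower bound comes from a density theorem for permutations: every subset of $\sym(X)$ of density at least $(\log n)^{-cn}$ contains two elements whose quotient is an involution. The Lov\'asz theta function cannot give this conclusion at any density below $4^{-n}$.

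\vskip 2mm
\noindent\emph{$2020$ Mathematics Subject Classification.} 05C25, 05C15, 05D05, 20C30, 20M20.
\end{abstract}

\section{Introduction}

Let $S$ be a finite non-commutative semigroup. Its \emph{commuting graph} $\cg(S)$ has a vertex for each non-central element and an edge for each pair of distinct vertices that commute. We write $\omega(S)$ and $\chi(S)$ for the clique number and the chromatic number of $\cg(S)$. The first measures the largest commutative subsemigroup of $S$. The second is the least number of sets of pairwise non-commuting elements needed to cover the non-central elements.

The maximum order of an abelian subgroup of the symmetric group $\sym(X)$ is known \cite{BuGo89}, and it gives $\omega(\sym(X))\le3^{n/3}$, where $n=|X|$. Ara\'ujo, Bentz and Konieczny \cite{ABK} determined $\omega(\mi(X))$ for the symmetric inverse semigroup $\mi(X)$. They asked for the chromatic numbers of the commuting graphs of $\sym(X)$, $\mi(X)$, and the full transformation semigroup $T(X)$ \cite[Problem~7.4]{ABK}. Paulista has since studied the cliques of $\cg(T(X))$ \cite{Pa1} and the chromatic numbers that occur in several classes of semigroups \cite{Pa2}. We know of no earlier lower bound for $\chi(\sym(X))$ that grows faster than exponentially.

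Our main result (Theorem~\ref{tsym}) is that, for large $n$,
\[
(\log n)^{n/50000}\le\chi(\sym(X))\le16^n\,n^{n/4}.
\]
The lower bound already holds on a single conjugacy class of involutions, that is, for one of the commuting involution graphs studied in \cite{BBPR}. It follows that $\log\chi/\log\omega$ tends to infinity for $\sym(X)$. We show that the same ratio tends to $1$ for $\mi(X)$ and $T(X)$ (Corollary~\ref{cratio}). We do not determine the order of magnitude of $\log\chi(\sym(X))$, which remains between $n\log\log n$ and $n\log n$.

The lower bound rests on the following statement (Theorem~\ref{tfree}): if no two elements of $A\subseteq\sym(X)$ have an involution as their quotient, then $|A|/n!\le2(\log n)^{-n/20000}$. Results with one forbidden relation go back to Frankl and R\"odl \cite{FR}. For permutations, Cibulka \cite{Ci} treated the much stronger restriction that no quotient has any $2$-cycle. The closest earlier work in method is that of Kane, Lovett and Rao \cite{KLR}, refined in \cite{CJ}. They forbid quotients that are single cycles, and obtain an exponentially small density by passing to a subgroup and then using characters. Hypercontractive methods \cite{KL} handle many other conjugacy classes, for sets much denser than ours.

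In our problem, eigenvalue bounds alone cannot go below exponentially small densities (Proposition~\ref{ptheta}). The obstruction comes from partitions with long columns. We use a weighted sum of the involutions that is positive on all other partitions (Section~\ref{seig}). We then show that, apart from a negligible error, a function belonging to a partition with long columns is dominated \emph{pointwise} by functions in which the rows and the columns occupy disjoint sets of points (Section~\ref{ssep}). This step uses the fact that a sum of anticommuting operators has small norm, an idea that underlies the fermionic monogamy and de~Finetti theorems of Krumnow, Zimbor\'as and Eisert \cite{KZE1,KZE2}. It follows that long columns contribute almost nothing on a suitably chosen coset (Section~\ref{sfree}). The chromatic numbers are treated in Section~\ref{schr}, and Section~\ref{spro} lists some problems.

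Throughout, $X=\{1,\ldots,n\}$, functions are written on the left, and logarithms are natural. We have not tried to optimize any constant.

\section{Commuting Involutions and Involution-Free Sets}

This section reduces the lower bound to a question about a Cayley graph and fixes the parameters of the proof.

\begin{defi}
Let $\Gamma_n$ be the graph on $\sym(X)$ in which $\sig$ and $\tau$ are adjacent when $\sig^{-1}\tau$ has order $2$. An independent set of $\Gamma_n$ is called \emph{involution-free}.
\end{defi}

\begin{lemma}\label{lemb}
If $4\le2m\le n$, then $\Gamma_m$ is isomorphic to an induced subgraph of $\cg(\sym(X))$ whose vertices are products of $m$ disjoint transpositions.
\end{lemma}
\begin{proof}
For a permutation $\sig$ of $\{1,\ldots,m\}$, let $\alpha_\sig=\prod_{i\le m}(i\ \ m+\sig(i))$. The involutions $\alpha_\sig$ and $\alpha_\tau$ commute if and only if $(\alpha_\sig\alpha_\tau)^2=1$. The product $\alpha_\sig\alpha_\tau$ acts as $\sig^{-1}\tau$ on the first $m$ points and as $\sig\tau^{-1}$ on the next $m$. So the condition is $(\sig^{-1}\tau)^2=1$.
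\end{proof}

The next observation is not used later, but it shows that eigenvalue bounds do not suffice. A sharp bound of the same kind, for quotients with an even cycle, is due to Lindzey \cite{Li}.

\begin{prop}\label{ptheta}
The Lov\'asz number of $\Gamma_n$ satisfies $\vartheta(\Gamma_n)\ge n!/4^n$.
\end{prop}
\begin{proof}
Let $v_\sig$ be the matrix of $\sig$ on the exterior algebra of $\mathbb R^n$, regarded as a vector in dimension $4^n$. Then $\langle v_\sig,v_\tau\rangle=\det(I+\sig^{-1}\tau)$, which vanishes when $\sig^{-1}\tau$ is an involution. By \cite{Lo}, $\vartheta(\overline{\Gamma_n})\le4^n$ and $\vartheta(\Gamma_n)\vartheta(\overline{\Gamma_n})\ge n!$.
\end{proof}

\begin{nota}
Until the end of Section~\ref{sfree}, $n$ is sufficiently large and
\begin{gather*}
L=(\log n)^{1/200},\qquad b=n/L,\qquad \ell=\lfloor n/L^{100}\rfloor,\qquad z=1/\ell,\qquad Q=\lfloor\ell/L^8\rfloor,\\
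\vep=3L^{-4},\qquad \delta=L^2/\sqrt{zn},\qquad y_0=\lfloor n/(\log n)^{0.9}\rfloor.
\end{gather*}
Thus $zn\sim L^{100}$, $Q\sim n/(\log n)^{0.54}$, and $\delta^2n=L^4\ell$. All asymptotic estimates are as $n\to\infty$, uniformly in everything else, and $C$ denotes an absolute constant. We write $u\lesssim v$ for $u\le e^{o(Q)}v$. Each of
\[
L^{O(y_0)},\qquad \binom n{y_0},\qquad n^{L^{O(1)}},\qquad e^{O(L\sqrt n)}
\]
is $e^{o(Q)}$. Recall that an integer $m\le n$ has $e^{O(\sqrt n)}$ partitions.

All partitions have size at most $n$, and $\mu'$ is the conjugate of $\mu$. A partition is \emph{flat} if it has at most $Q$ rows, and \emph{tall} otherwise. A row is \emph{heavy} if its length is at least $10^5\ell$, and \emph{light} otherwise. We write $g(\mu)$ for the total length of the light rows of $\mu$.
\end{nota}

\section{The Eigenvalues of the Sum of the Involutions}\label{seig}

Consider the central element
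\[
K_m=\sum_{t^2=1}z^{j(t)}\,t
\]
of the group algebra of the symmetric group of degree $m$, where $j(t)$ is the number of $2$-cycles of $t$. Let $\kappa(\mu)$ be its eigenvalue on the irreducible module $V_\mu$, and let $Z_m=\sum_tz^{j(t)}$. Then $|\kappa(\mu)|\le Z_m$. In this section, we show that $\kappa$ is positive on flat partitions, and we bound it on tall ones.

\begin{lemma}\label{lz}
For $m\ge1$, $\sqrt{zm}\le Z_m/Z_{m-1}\le1+\sqrt{zm}$.
\end{lemma}
\begin{proof}
The ratios $r_m=Z_m/Z_{m-1}$ satisfy $r_1=1$ and $r_m=1+u^2/r_{m-1}$, where $u=\sqrt{z(m-1)}$. By induction, $u+1/(1+u)\le r_m\le1+u$. Finally, $(u+1/(1+u))^2\ge u^2+1\ge zm$.
\end{proof}

We use a classical Gaussian formula for $\kappa$. Let $H=(h_{ij})$ be a random $N\times N$ Hermitian matrix with density proportional to $e^{-\tr H^2/2}$. For a matrix $M$, let $\Delta_r(M)$ be its leading principal minor of order $r$. If $\mu$ has at most $N$ rows, put
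\[
\Delta_\mu(M)=\prod_j\Delta_{\mu'_j}(M),\qquad S_\mu(x)=\frac{s_\mu(x_1,\ldots,x_N)}{s_\mu(1,\ldots,1)},
\]
where $s_\mu$ is the Schur polynomial. The function $\Delta_\mu(M)$ is the matrix coefficient of $M^{\otimes m}$ at a unit highest weight vector of weight $\mu$. Hence its average over the unitary conjugates of $M$ is $S_\mu(x)$, where $x$ lists the eigenvalues of $M$. Since $\E(H\otimes H)$ interchanges the two factors, Wick's formula gives $\E(I+\zeta H)^{\otimes m}=\sum_t\zeta^{2j(t)}t$. By Schur--Weyl duality,
\begin{equation}\label{ewick}
\kappa(\mu)=\E\,\Delta_\mu(I+\sqrt z\,H),\qquad \kappa(\mu')=\E\,\Delta_\mu(I+\sqrt{-z}\,H).
\end{equation}

\begin{lemma}\label{lpos}
Let $N\le Q$ and let $x$ list the eigenvalues of $I+\sqrt zH$. Let $\Phi\ge0$ be a symmetric function on $[0,\infty)^N$, of polynomial growth and nondecreasing in each variable. Then the event $\min_ix_i<1/4$ contributes at most one tenth of $\E\,\Phi(|x_1|,\ldots,|x_N|)$.
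\end{lemma}
\begin{proof}
The density of $x$ is proportional to $\prod_{i<j}(x_i-x_j)^2\prod_ie^{-\ell(x_i-1)^2/2}$. Fix $x_2,\ldots,x_N$ and put
\[
p(u)=\prod_{j\ge2}(u-x_j)^2,\qquad f(u)=\Phi(|u|,|x_2|,\ldots,|x_N|)\,p(u)\,e^{-\ell(u-1)^2/2}.
\]
Let $u<1/4$, and let $J=[|u|+\frac12,|u|+1]$, with midpoint $v_0$. For every real $a$, the geometric mean of $|v-a|$ over $v\in J$ is at least $(1+|a-v_0|)/C$, while $|u-a|\le(1+2|u|)(1+|a-v_0|)$. So $p(u)$ is at most $(C(1+2|u|))^{2N}$ times the mean of $p$ on $J$. For $v\in J$, we have $v\ge|u|$ and $(u-1)^2-(v-1)^2\ge(1+|u|)/4$. Since $N=o(\ell)$, it follows that
\[
f(u)\le e^{-\ell(1+|u|)/9}\int_{\mathbb R}f.
\]
Integrate over $u<1/4$ and over $x_2,\ldots,x_N$, and multiply by $N$.
\end{proof}

For $\mu'_1\le N\le Q$ and $M=I+\sqrt zH$, let $P(\mu)=\E[\Delta_\mu(M)\,1_{M>0}]$. By \eqref{ewick} and Lemma~\ref{lpos} with $\Phi=S_\mu$,
\begin{equation}\label{ep}
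\tfrac89P(\mu)\le\kappa(\mu)\le\tfrac{10}9P(\mu).
\end{equation}

\begin{lemma}\label{lflat}
Let $\mu$ be flat and put $u_i=\sqrt{z\mu_i}$. Then:
\begin{itemize}
\item[\rm(1)] $\kappa(\mu)>0$.
\item[\rm(2)] If $\tilde\mu\subseteq\mu$, then $\kappa(\mu)\le2\kappa(\tilde\mu)\prod_i(2+u_i)^{\mu_i-\tilde\mu_i}$.
\item[\rm(3)] $\displaystyle\kappa(\mu)\gtrsim\prod_{\mu_i<\ell}(1-\vep)^{\mu_i}\prod_{\mu_i\ge\ell}\Big(\frac{1-\vep+u_i}{\sqrt e}\Big)^{\mu_i}$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $N=Q$. Statement (1) follows from \eqref{ep}.

For (2), let $\lam$ be flat, and let $\E_\lam$ denote expectation with respect to the law of $M$ reweighted by $\Delta_\lam(M)1_{M>0}/P(\lam)$. Multiply the $i$th row and the $i$th column of $M$ by $r>0$. This substitution preserves the cone $M>0$, has Jacobian $r^{2N}$, and multiplies $\Delta_\lam$ by $r^{2\lam_i}$. Make it in the integral defining $P(\lam)$ and differentiate at $r=1$. The result is
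\[
\E_\lam(M^2-M)_{ii}=z(N+\lam_i).
\]
Since $(M^2)_{ii}\ge M_{ii}^2$, we get $\E_\lam M_{ii}\le1+\sqrt{z(N+\lam_i)}\le2+\sqrt{z\lam_i}$. Adding a box to row $i$ multiplies $\Delta_\lam$ by $\Delta_i/\Delta_{i-1}$, which is at most $M_{ii}$ when $M>0$. So it multiplies $P(\lam)$ by at most $2+\sqrt{z\lam_i}$. Now add the boxes of $\mu/\tilde\mu$ one at a time and apply \eqref{ep}.

For (3), let $H^\circ$ be obtained from $H$ by replacing $h_{ii}$ with $0$ whenever $\mu_i\ge\ell$. There are at most $zn$ such entries. The operator norm of $H$ is $(2+o(1))\sqrt Q$ in probability \cite{AGZ}, so that of $\sqrt zH^\circ$ is at most $\vep$ with probability at least $1/2$. Independently, each removed entry exceeds $\sqrt{\mu_i}$ with probability at least $e^{-\mu_i/2}/n$. When all these events occur, $M$ dominates the diagonal matrix with entries $1-\vep+u_i$ (for $\mu_i\ge\ell$) and $1-\vep$ (otherwise). Principal minors are monotone on positive definite matrices, and (3) follows.
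\end{proof}

\begin{nota}\label{ncut}
Let $\mu$ be a partition and let $q$ be an integer with $Q/L\le q\le Q$. Let $\bar\mu$ consist of the first $q$ rows of $\mu$; these include all heavy rows. Put
\[
s=\mu_{q+1},\qquad \nu_j=\mu'_j-q\quad(1\le j\le s),\qquad k=\sum_j\nu_j,\qquad g=g(\bar\mu).
\]
Note that $s\le n/q\le L^{O(1)}$. For any sequence $\nu$, let $\Lambda(\nu)=\prod_j(2+\sqrt{z\nu_j})^{\nu_j}$.
\end{nota}

\begin{lemma}\label{ltall}
With Notation~\ref{ncut}, let $\Omega=12^{qs}e^{zqk}\Lambda(\nu)$. Then:
\begin{itemize}
\item[\rm(1)] $|\kappa(\mu)|\lesssim\Omega\,\kappa(\bar\mu)$.
\item[\rm(2)] $|\kappa(\mu')|\lesssim\Omega\,\kappa(\bar\mu)\exp\big(4\vep g-|\bar\mu|/(6\sqrt{zn})\big)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $M=I+\sqrt{\pm z}\,H$, with $N=\max\{q,\mu'_1\}$. Its leading $q\times q$ block $M_q$ is normal; let $x_1,\ldots,x_q$ be the eigenvalues of $M_q$. For $j\le s$, put $N_j=q+\nu_j$, and let $\xi_j$ be the Hilbert--Schmidt norm of the part of the leading $N_j\times N_j$ block of $H$ lying outside the $q\times q$ block. Diagonalize $M_q$ unitarily and divide row $i\le q$ by $\max\{1,|x_i|\}$. Hadamard's inequality and the inequality of the means give
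\[
|\Delta_{N_j}(M)|\le\big(1+\xi_j\sqrt{z/N_j}\big)^{N_j}\prod_{i\le q}\max\{1,|x_i|\}.
\]
The $\xi_j$ are independent of $M_q$, and $\xi_j^2$ is chi-squared with fewer than $N_j^2$ degrees of freedom. So the $L^p$ norm of $\xi_j$ is at most $\sqrt{N_j^2+p}$. By H\"older's inequality, with $p=sN_j$,
\[
\E\prod_{j\le s}\big(1+\xi_j\sqrt{z/N_j}\big)^{N_j}\le\prod_{j\le s}\big(1+\sqrt{z(N_j+s)}\big)^{N_j}\le3^{qs}e^{zqk}\Lambda(\nu).
\]
The last step uses $z(q+s)\le1$ and $2+u\le3e^{u^2}$.

Let $\mu^\circ$ be $\mu$ with its first $s$ columns deleted. By the Cauchy--Binet formula, $|\Delta_r(M_q)|\le\Delta_r(|M_q|)$, where $|M_q|=(M_q^*M_q)^{1/2}$. Hence
\begin{equation}\label{ecut}
\E|\Delta_\mu(M)|\le3^{qs}e^{zqk}\Lambda(\nu)\cdot\E\Big[S_{\mu^\circ}(|x|)\prod_{i\le q}\max\{1,|x_i|\}^s\Big].
\end{equation}
Note that $S_{\bar\mu}(x)=S_{\mu^\circ}(x)\prod_ix_i^s$. For the plus sign, Lemma~\ref{lpos} bounds the last expectation by $\frac{10}94^{qs}P(\bar\mu)$. This proves (1).

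For the minus sign, $|x_i|\ge1$, so the last expectation in \eqref{ecut} is $\E\,\Delta_{\bar\mu}(|M_q|)$. By Hadamard's inequality, it is at most $\E\prod_{i\le q}(1+z\eta_i)^{\mu_i/2}$, where $\eta_i=\sum_{j\le q}|h_{ij}|^2$. Put $u_i=\sqrt{z\mu_i}$ and $c_i=\min\{z\mu_i,1-z\}$. Then
\[
(1+z\eta_i)^{\mu_i/2}\le
\begin{cases}
e^{c_i\eta_i/2}&\text{if }\mu_i<\ell,\\
(u_i/\sqrt e)^{\mu_i}\,e^{z\mu_i+\ell/2}\,e^{c_i\eta_i/2}&\text{if }\mu_i\ge\ell.
\end{cases}
\]
The second line follows from $v\le v_0e^{v/v_0-1}$ with $v_0=z\mu_i/(1-z)$. Moreover,
\[
\E\,e^{\sum_ic_i\eta_i/2}=\prod_{i,j\le q}\Big(1-\frac{c_i+c_j}2\Big)^{-1/2}\lesssim e^{q\sum_ic_i}.
\]
Indeed, $-\log(1-v)\le2v$ for $0\le v\le3/4$, and at most $(2zn)^2$ pairs have $c_i+c_j>3/2$, each contributing at most $\sqrt\ell$. Also $qc_i\le\vep\min\{\mu_i,\ell\}$.

Now divide by the lower bound for $\kappa(\bar\mu)$ in Lemma~\ref{lflat}(3). Up to an overall factor $e^{o(Q)}$, a row with $\mu_i<\ell$ contributes at most $e^{3\vep\mu_i}$, and a row with $\mu_i\ge\ell$ contributes at most
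\[
e^{(1/2+\vep)\ell}\Big(1+\frac{1-\vep}{u_i}\Big)^{-\mu_i}\le e^{-\mu_i/(6u_i)}\le e^{-\mu_i/(6\sqrt{zn})}.
\]
Here we used $\ell\le\mu_i/u_i$ and $\log(1+v)\ge v\log2$ for $0\le v\le1$. The rows of the first kind have total length at most $g$, and $1/\sqrt{zn}\le\vep$. This proves (2).
\end{proof}

\section{Separating the Rows from the Columns}\label{ssep}

In this section, $A$ is an arbitrary nonempty subset of $\sym(X)$. We compare the extent to which functions of different symmetry types can concentrate on $A$.

\begin{defi}
A \emph{frame} $\cf$ consists of pairwise disjoint \emph{blocks} $B_1,\ldots,B_r\subseteq X$, where $r\ge0$, and a left coset of $G=\sym(B_1)\times\cdots\times\sym(B_r)$ in $\sym(X)$. We give the coset the uniform probability measure and let $G$ act on $L^2(\cf)$ by right translations. A \emph{type} is a tuple $\bl=(\lam^1,\ldots,\lam^r)$ with $\lam^j\vdash|B_j|$, and $\Pi_{\bl}$ is the corresponding isotypic projection. Put
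\[
N(\cf;\bl)=\|1_A\Pi_{\bl}\|^2=\|\Pi_{\bl}1_A\|^2,
\]
where $1_A$ acts by multiplication. When only one or two blocks are under discussion, we omit the partitions on the other blocks from the notation.
\end{defi}

Multiplication by the sign character of a block shows that $N(\cf;\bl)$ does not change when some $\lam^j$ is replaced by its conjugate.

\begin{lemma}\label{lres}
Let $\tilde G\le G$ be a product of symmetric groups on disjoint sets. Suppose that the $\tilde G$-types occurring in $F\in L^2(\cf)$ belong to a set $\mathcal T$. Then
\[
\|1_AF\|^2\le|\mathcal T|\,\|F\|^2\max N(\tilde\cf;\tilde\bl),
\]
where the maximum is over the cosets $\tilde\cf$ of $\tilde G$ in $\cf$ and over $\tilde\bl\in\mathcal T$. In particular, a block can be deleted, for a suitable choice of coset, without decreasing $N$.
\end{lemma}
\begin{proof}
On each coset, apply the Cauchy--Schwarz inequality to the isotypic decomposition of $F$. Then average over the cosets.
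\end{proof}

We realize the functions of a given type in the graded tensor space of Berele and Regev \cite{BR}. Fix a block $U$, identified with $\{1,\ldots,m\}$, and a partition $\mu\vdash m$, and use Notation~\ref{ncut}. Let $\ch$ have an orthonormal basis of \emph{even} letters $e_1,\ldots,e_q$ and \emph{odd} letters $f_1,\ldots,f_s$. Call $e_i$ heavy or light according as row $i$ of $\mu$ is heavy or light. The group $\sym(U)$ has a unitary representation $\rho=\rho_m$ on $\ch^{\otimes m}$ in which an adjacent transposition interchanges two letters, with a minus sign when both are odd. Let $P_i^{\rm h}$, $P_i^{\rm l}$, and $P_i^{\rm o}$ project onto the words whose $i$th letter is heavy, light, and odd, respectively.

Let $W$ be the span of the words with $\mu_i$ letters $e_i$ and $\nu_j$ letters $f_j$, for all $i\le q$ and $j\le s$. By Pieri's rules, $W$ contains a copy of $V_\mu$; let $p$ be the orthogonal projection onto it. Let $F$ be a function on $\cf$ of a type whose component on $U$ is $\mu$. Then
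\[
F(\sig)=\tr(a\rho(\sig))\qquad(\sig\in\sym(U)),
\]
where $a=pap$ depends on the variables of the other blocks. For an operator $T$ on $\ch^{\otimes m}$, define
\[
F^T(\sig)=\tr(a\rho(\sig)T)=\tr(pTa\,\rho(\sig)).
\]
The function $F^T$ has the same type as $F$. It has two further properties.
\begin{itemize}
\item[(P1)] If a family of operators satisfies $\sum_T\|Tv\|^2\le\beta\|v\|^2$ for all $v\in W$, then $\sum_T\|F^T\|^2\le\beta\|F\|^2$. This follows from Schur orthogonality.
\item[(P2)] If $\tilde G\le\sym(U)$ and $TW$ lies in a $\tilde G$-submodule $\tilde W$, then each $\tilde G$-type of $F^T$ occurs both in $V_\mu$ and in $\tilde W$. Indeed, $y\mapsto F^T(\sig y)$ is a matrix coefficient of both modules.
\end{itemize}

Let $\ch_0$ be the span of the heavy and the odd letters, and let $D=\dim\ch_0\le L^{O(1)}$. For an operator $Z$ on $\ch_0^{\otimes r}$ and a letter $\alpha$, let $Z_\alpha$ be the diagonal block of $Z$ on the words ending in $\alpha$. It is an operator on $\ch_0^{\otimes(r-1)}$. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

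\begin{lemma}\label{ljw}
Let $\alpha$ be a heavy letter and $\beta$ an odd letter. For a uniformly random permutation $y$ of $\{1,\ldots,r\}$,
\[
\E\,\Big|\tr\big((Z\rho_r(y))_\alpha\,(Z\rho_r(y))_\beta^*\big)\Big|\le\|Z\|_2^2/\sqrt r.
\]
\end{lemma}
\begin{proof}
Let $E$ be the matrix unit sending $\beta$ to $\alpha$, and let $J$ be $1$ on even letters and $-1$ on odd letters. Put $c_i=I^{\otimes(i-1)}\otimes E\otimes J^{\otimes(r-i)}$. Checking adjacent transpositions gives $\rho_r(y)c_i\rho_r(y)^{-1}=c_{y(i)}$. So the trace in question equals $\tr(Zc_{y(r)}Z^*c_r^*)$.

For $i\ne j$, the operators $c_i$ and $c_j^*$ anticommute. Thus, if $c=\sum_iu_ic_i$ with $|u_i|=1$, then
\[
c^*c+cc^*=\sum_i(c_i^*c_i+c_ic_i^*)\le rI,
\]
and so $\|c\|\le\sqrt r$. For a suitable choice of the $u_i$,
\[
\sum_i|\tr(Zc_iZ^*c_r^*)|=\tr(ZcZ^*c_r^*)\le\sqrt r\,\|Z\|_2^2.\qedhere
\]
\end{proof}

The following proposition is the step that goes beyond eigenvalue bounds.

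\begin{prop}\label{psep}
Let $U$ be a block of $\cf$ carrying the partition $\mu$, and use Notation~\ref{ncut}. Let $0<x\le100$ with $k/x\le n$. Then there are a frame $\tilde\cf$, in which $U$ is replaced by two disjoint subsets of $U$, and partitions $\tilde\mu,\tilde\nu$ on these subsets, such that:
\begin{itemize}
\item[\rm(a)] $\tilde\mu\subseteq\bar\mu$, and at most $y_0$ boxes of $\bar\mu/\tilde\mu$ lie in heavy rows of $\bar\mu$;
\item[\rm(b)] $\tilde\nu$ has at most $s$ rows and majorizes a sequence $\nu^-$ with $0\le\nu_j^-\le\nu_j$ and $\sum_j\nu^-_j\ge k-y_0$;
\item[\rm(c)] with $d=|\bar\mu|-|\tilde\mu|$,
\[
N(\cf;\mu)\lesssim(1+x\delta)^g(1+1/x)^k\,\delta^{-d}\,N(\tilde\cf;\tilde\mu,\tilde\nu)+L^{-n}.
\]
\end{itemize}
\end{prop}
\begin{proof}
Let $F$ be a unit vector of the given type with $\|1_AF\|^2=N(\cf;\mu)$.

\vskip1mm\noindent{\bf Step 1.} \emph{A pointwise inequality.}
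Let $Y=\{i_1<\cdots<i_t\}\subseteq U$, and let $u$ be an operator on $\ch_0^{\otimes t}$, extended by zero to $\ch^{\otimes t}$. Put $u_Y=\rho(\phi)(u\otimes I)\rho(\phi)^{-1}$, where $\phi$ is any permutation with $\phi(r)=i_r$ for $r\le t$. The choice of $\phi$ does not matter, and $u_Y$ commutes with the projections at positions outside $Y$. Let
\[
T_i^0=P_i^{\rm h}+P_i^{\rm l},\qquad T_i^1=\sqrt x\,P_i^{\rm l},\qquad T_i^2=\sqrt{1+1/x}\,P_i^{\rm o}.
\]
For $Y\subseteq\{1,\ldots,j\}$ and $\pi:\{1,\ldots,j\}-Y\to\{0,1,2\}$, let $T_\pi=\prod_iT_i^{\pi(i)}$. Define a function on $\cf$ by
\[
V_{j,Y}=\sum_\pi\sum_u\big|F^{u_YT_\pi}\big|^2,
\]
where $u$ runs over the matrix units of $\ch_0^{\otimes t}$. Then $V_{0,\emptyset}=|F|^2$. Right translation by an element of $\sym(Y)$ permutes the matrix units up to sign, so $V_{j,Y}$ is $\sym(Y)$-invariant.

Let $i=j+1\le m$. For complex numbers $v_1,v_2,v_3$,
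\[
|v_1+v_2+v_3|^2\le|v_1+v_2|^2+x|v_2|^2+(1+1/x)|v_3|^2+2\operatorname{Re}(v_1\overline{v_3}).
\]
Apply this to the decomposition $I=P_i^{\rm h}+P_i^{\rm l}+P_i^{\rm o}$. We obtain
\[
V_{j,Y}\le V_{i,Y}+2|R|,\qquad\text{where}\quad R=\sum_{\pi,u}F^{u_YP_i^{\rm h}T_\pi}\,\overline{F^{u_YP_i^{\rm o}T_\pi}}.
\]
The function $R$ is also $\sym(Y)$-invariant.

Put $Y^+=Y\cup\{i\}$. At a given point of $\cf$, define operators $Z^\pi$ on $\ch_0^{\otimes(t+1)}$ by requiring $\tr(Z^\pi u)=F^{u_{Y^+}T_\pi}$ for all operators $u$ on that space. Then
\[
V_{i,Y^+}=\sum_\pi\|Z^\pi\|_2^2,\qquad R=\sum_\pi\ \sum_{\alpha\text{ heavy},\ \beta\text{ odd}}\tr\big(Z^\pi_\alpha(Z^\pi_\beta)^*\big).
\]
Right translation by an element of $\sym(Y^+)$ replaces each $Z^\pi$ by $Z^\pi\rho_{t+1}(y)$, where $y$ is the corresponding permutation of $\{1,\ldots,t+1\}$. Let $\gamma_{i,Y}=2|R|/V_{i,Y^+}$, with $0/0=0$. This function is $\sym(Y)$-invariant and at most $D^2$. By Lemma~\ref{ljw}, its mean on every coset of $\sym(Y^+)$ is at most $D^2/\sqrt{t+1}$.

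Iterating the inequality $V_{j,Y}\le V_{i,Y}+\gamma_{i,Y}V_{i,Y^+}$ gives
\begin{equation}\label{epoint}
|F|^2\le\sum_{Y\subseteq U}\gamma_Y\,V_{m,Y},\qquad\text{where}\quad\gamma_Y=\prod_{r=1}^t\gamma_{i_r,\{i_1,\ldots,i_{r-1}\}}\le D^{2t}.
\end{equation}
Average $\gamma_Y$ successively over $\sym(\{i_1,\ldots,i_r\})$ for $r=1,\ldots,t$. At stage $r$, the factors after the $r$th are invariant. So the mean of $\gamma_Y$ on every coset of $\sym(Y)$ is at most $D^{2t}/\sqrt{t!}$.

\vskip1mm\noindent{\bf Step 2.} \emph{The terms with $|Y|>y_0$.}
From now on $j=m$, and we write $U_c=\pi^{-1}(c)$. A word in $W$ has $g$ light letters and $k$ odd letters, and $\sum_uu^*u\le D^tI$. By (P1), for every $\zeta>0$,
\begin{equation}\label{enorm}
\sum_{\pi,u}\zeta^{|U_1|}\,\|F^{u_YT_\pi}\|^2\le D^t(1+x\zeta)^g(1+1/x)^k.
\end{equation}
For $\zeta=1$, the right side is at most $D^te^{O(n)}$. Since $V_{m,Y}$ is $\sym(Y)$-invariant, the terms of \eqref{epoint} with $t>y_0$ have total mean at most
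\[
e^{O(n)}\max_{t>y_0}\frac{D^{3t}}{\sqrt{t!}}\le e^{O(n)}n^{-y_0/3}\le L^{-n}.
\]

\vskip1mm\noindent{\bf Step 3.} \emph{The terms with $|Y|\le y_0$.}
The space $u_YT_\pi W$ lies in the span of the words that agree outside $Y$ with a word of $W$, and have even letters on $U_0$, light letters on $U_1$, and odd letters on $U_2$. As a module for $\sym(U_0)\times\sym(U_2)$, this span is a direct sum of modules $M^{\mu^-}\otimes(\sgn\otimes M^{\nu^-})$. Here $M^{\mu^-}$ and $M^{\nu^-}$ are Young permutation modules, and the sequences $\mu^-$ and $\nu^-$ count the letters on $U_0$ and $U_2$. All heavy letters outside $Y$ lie in $U_0$, and all odd letters outside $Y$ lie in $U_2$.

By (P2) and Young's rule, every type of $F^{u_YT_\pi}$ on $U_0,U_2$ has the form $(\tilde\mu,\tilde\nu')$, where $\tilde\mu\subseteq\mu$, $\tilde\mu$ majorizes $\mu^-$, and $\tilde\nu$ majorizes $\nu^-$. This gives (b). It also gives (a): $\tilde\mu$ has at most $q$ rows, and if $\mu$ has $r$ heavy rows, then
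\[
\tilde\mu_1+\cdots+\tilde\mu_r\ge\mu_1+\cdots+\mu_r-y_0.
\]
Moreover, $d=|U_1|+|U_2|+|Y|-k\ge|U_1|$.

Let $N^*$ be the largest value of $\delta^{-d}N(\tilde\cf;\tilde\mu,\tilde\nu)$ subject to (a) and (b). Since $\delta<1$, Lemma~\ref{lres} gives
\[
\|1_AF^{u_YT_\pi}\|^2\lesssim N^*\,\delta^{|U_1|}\,\|F^{u_YT_\pi}\|^2.
\]
Sum over $\pi$ and $u$, using \eqref{enorm} with $\zeta=\delta$. There are $e^{o(Q)}$ sets $Y$ with $|Y|\le y_0$, and $D^{3y_0}=e^{o(Q)}$. Multiplying \eqref{epoint} by $1_A$ and taking means, we obtain (c).
\end{proof}

\section{The Largest Involution-Free Sets}\label{sfree}

In this section, we bound the size of an involution-free set $A\ne\emptyset$ by working in a frame that maximizes a weighted version of $N$.

\begin{defi}
Let $w(m)=\max\{1,m/b\}^{m/100}$. For $\lam\vdash m$, let $\theta(\lam)=w(m)\kappa(\lam)/Z_m$. The \emph{value} of a type on a frame is
\[
\val(\cf;\bl)=N(\cf;\bl)\prod_j|\theta(\lam^j)|.
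\]
Let $\cm$ be the maximum value over all frames and types.
\end{defi}

Note that $\prod_j|\theta(\lam^j)|\le L^{n/100}$. A frame with no blocks, consisting of one element of $A$, has value $1$. The trivial type on the frame $\sym(X)$ has value $w(n)|A|/n!$. Hence
\begin{equation}\label{em}
\cm\ge1\qquad\text{and}\qquad\cm\ge L^{n/100}\,|A|/n!.
\end{equation}

We have $w(m)\le Lw(m-1)$, and Lemma~\ref{lz} gives $Z_m/Z_{m-d}\ge(zm/e)^{d/2}$. Suppose that $\mu\vdash m$ is flat and that $\mu/\tilde\mu$ has $d$ boxes, of which $y$ lie in heavy rows of $\mu$. Then Lemma~\ref{lflat}(2) yields
\begin{equation}\label{eratio}
\theta(\mu)\le2\Big(\frac{CL}{\sqrt{zm}}\Big)^dL^{51y}\,\theta(\tilde\mu).
\end{equation}

\begin{lemma}\label{llight}
If a block of $\cf$ carries a flat partition $\mu$, then for $0\le t\le2$,
\[
\val(\cf;\mu)\le2\cm\,e^{t(\delta n-g(\mu))}.
\]
\end{lemma}
\begin{proof}
Let $U$ be the block, $m=|U|$, and $g=g(\mu)$. Let $\tilde\mu$ consist of the heavy rows of $\mu$. Use the tensor space with $q=Q$, which has no odd letters. For $J\subseteq U$ with $|J|=g$, let $T_J$ project onto the words whose light letters occupy exactly the positions in $J$. Then $F=\sum_JF^{T_J}$, and $\sum_J\|F^{T_J}\|^2\le\|F\|^2$ by (P1).

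By (P2), a type of $F^{T_J}$ on $U-J$ is contained in $\mu$ and has no more rows than $\tilde\mu$. So it equals $\tilde\mu$. The Cauchy--Schwarz inequality and Lemma~\ref{lres} give $N(\cf;\mu)\le\binom mgN(\tilde\cf;\tilde\mu)$ for some frame $\tilde\cf$. By \eqref{eratio},
\[
e^{2g}\val(\cf;\mu)\le2\cm\binom mg\Big(\frac{e^2CL}{\sqrt{zm}}\Big)^g\le2\cm\exp\big(e^2CL\sqrt{n\ell}\big)\le2\cm e^{2\delta n}.
\]
This is the case $t=2$. The case $t=0$ is trivial, and the others follow by taking weighted geometric means.
\end{proof}

For $0<k\le m/2$, let
\[
h=h(m,k)=\frac{m^m}{k^k(m-k)^{m-k}}.
\]
Then $h\ge4^k$, $h\ge(m/k)^k$, and $\binom mk\ge h/(m+1)$. Put $q_0=\lceil Q/L\rceil$.

\begin{lemma}\label{lq}
Let $\mu\vdash m$ be tall, with at most $m/2$ boxes below row $q_0$. Then $q$ in Notation~\ref{ncut} can be chosen so that $Q/2\le k\le m/2$ and $qs=o(\log h)$.
\end{lemma}
\begin{proof}
For real $u\in[q_0,Q/2]$, let $k(u)=\sum_j\max\{\mu'_j-u,0\}$, so that $Q/2\le k(u)\le m/2$. The increasing function $f(u)=\log\log(em/k(u))$ takes values between $0$ and $O(\log\log L)$, while $\int du/u\sim\log L$ over this interval. So $uf'(u)=o(1)$ at some non-integer $u$. Let $q=\lfloor u\rfloor$. Then $k'(u)=-s$, and therefore
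\[
qs\le o(1)\,k(u)\log\frac{em}{k(u)}\le o(1)\,k\log\frac{em}k=o(\log h).\qedhere
\]
\end{proof}

\begin{prop}\label{ptall}
If a block of $\cf$ of size $m\ge b$ carries a tall partition $\lam$, then $\val(\cf;\lam)\le e^{-Q/20}\cm$.
\end{prop}
\begin{proof}
Since $q_0^2>n$, no box of $\lam$ lies both below row $q_0$ and to the right of column $q_0$. So we can choose $\mu\in\{\lam,\lam'\}$ with at most $m/2$ boxes below row $q_0$. If $\mu$ is tall, choose $q$ as in Lemma~\ref{lq}; if it is flat, let $q=Q$. We use Notation~\ref{ncut} for $\mu$. Recall that $N(\cf;\lam)=N(\cf;\mu)$.

Since $|\bar\mu|\ge b/2$,
\begin{equation}\label{egain}
\frac{|\bar\mu|}{6\sqrt{zn}}\ge\frac{\delta n}{12L^3}\ge4\vep\delta n+Q.
\end{equation}
Suppose that $\mu$ is flat. Then $\lam=\mu'$, and Lemma~\ref{ltall}(2), \eqref{egain}, and Lemma~\ref{llight} give
\[
\val(\cf;\lam)\lesssim e^{-Q}e^{-4\vep(\delta n-g)}\val(\cf;\mu)\lesssim e^{-Q}\cm,
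\]
as required.

Suppose now that $\mu$ is tall. Then $h\ge2^Q$, so $e^{o(Q)}$, $e^{o(k)}$, and $12^{qs}e^{zqk}$ are all $h^{o(1)}$. Let $t_0=0$ if $\mu=\lam$, and $t_0=4\vep$ otherwise. By Lemma~\ref{ltall} and \eqref{egain},
\[
|\kappa(\lam)|\le h^{o(1)}e^{-t_0(\delta n-g)}\Lambda(\nu)\,\kappa(\bar\mu).
\]
By the definition of $w$ and Lemma~\ref{lz},
\[
w(m)\le h^{1/100}w(k)w(m-k),\qquad \frac{Z_m}{Z_{m-k}}\ge\Big(z^kk!\binom mk\Big)^{1/2}\ge h^{1/2-o(1)}\Big(\frac{zk}e\Big)^{k/2}.
\]
Therefore
\[
|\theta(\lam)|\le h^{-0.49+o(1)}e^{-t_0(\delta n-g)}\,\Xi\,\theta(\bar\mu),\qquad\text{where}\quad\Xi=w(k)\Lambda(\nu)\Big(\frac e{zk}\Big)^{k/2}.
\]
Apply Proposition~\ref{psep} with $x=\min\{100,\,k/(L^5\ell)\}$. Since $L/\sqrt{z|\bar\mu|}=o(\delta)$, condition (a) and \eqref{eratio} give $\theta(\bar\mu)\lesssim(\delta/e^2)^d\theta(\tilde\mu)$. Let $\Theta$ be the product of $|\theta|$ over the other blocks, and put
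\[
\Psi=e^{-t_0(\delta n-g)+x\delta g-2d}\;\Xi\,\theta(\tilde\mu)\,\Theta\,N(\tilde\cf;\tilde\mu,\tilde\nu).
\]
Combining these estimates, we have
\begin{equation}\label{emain}
\val(\cf;\lam)\le h^{-0.49+o(1)}(1+1/x)^k\,\Psi+L^{-n/2}.
\end{equation}
We claim that
\begin{equation}\label{epsi}
\Psi\le h^{o(1)}\Big(\sqrt e\,\big(1.01+2\sqrt{\ell/k}\big)\Big)^k\cm.
\end{equation}

\noindent{\bf Case 1.} $k\le b$.
\vskip1mm
Here $w(k)=1$ and $\Lambda(\nu)\le(2+\sqrt{zk})^k$, so $\Xi\le\big(\sqrt e\,(1+2\sqrt{\ell/k})\big)^k$. Delete the block carrying $\tilde\nu$ (Lemma~\ref{lres}), and apply Lemma~\ref{llight} to $\tilde\mu$ with $t=t_0+x\delta$. Since $g(\tilde\mu)\ge g-d$,
\[
\theta(\tilde\mu)\,\Theta\,N(\tilde\cf;\tilde\mu,\tilde\nu)\le2\cm\,e^{t(\delta n-g)+2d}.
\]
Thus $\Psi\le2\cm\,\Xi\,e^{x\delta^2n}$. As $x\delta^2n=xL^4\ell\le k/L$, we obtain \eqref{epsi}.

\vskip1mm\noindent{\bf Case 2.} $k>b$.
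\vskip1mm
Now $\vep n$ and $\delta n$ are $o(k)$. The function $a\mapsto a\log(2+\sqrt{za})$ is convex, with derivative $O(\log L)$ on $[0,n]$. So condition (b) gives $\Lambda(\nu)\lesssim\Lambda(\nu^-)\le\Lambda(\tilde\nu)$. The partition $\tilde\nu$ is flat. Comparing $\Lambda(\tilde\nu)$ with Lemma~\ref{lflat}(3) row by row, and using $2+u\le1.01u$ for $u\ge\sqrt{10^5}$, we find that
\[
\Lambda(\tilde\nu)\lesssim(1.01\sqrt e)^k\,e^{2g(\tilde\nu)}\kappa(\tilde\nu).
\]
Also $w(k)\lesssim w(|\tilde\nu|)$, and Lemma~\ref{lz} gives
\[
Z_{|\tilde\nu|}\le Z_k\le(z^kk!)^{1/2}e^{2\sqrt{k\ell}}=(zk/e)^{k/2}e^{o(k)}.
\]
Hence $\Xi\le e^{o(k)}(1.01\sqrt e)^ke^{2g(\tilde\nu)}\theta(\tilde\nu)$, and so
\[
\Psi\le e^{o(k)}(1.01\sqrt e)^k\,e^{2g(\tilde\nu)}\val(\tilde\cf;\tilde\mu,\tilde\nu).
\]
Lemma~\ref{llight}, applied to $\tilde\nu$ with $t=2$, now gives \eqref{epsi}.

\vskip1mm
The claim has been proved. Let $c=\sqrt e\,(1+1/x)(1.01+2\sqrt{\ell/k})$. If $k\ge L^6\ell$, then $x=100$ and $c<1.7<4^{0.4}$. If $Q/2\le k<L^6\ell$, then $c=O(L^{17})$, while $h^{1/k}\ge m/k\ge L^{93}$. In both cases $c^k\le h^{0.4}$. By \eqref{emain} and \eqref{epsi},
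\[
\val(\cf;\lam)\le h^{-0.08}\cm+L^{-n/2}.
\]
The result follows since $h\ge2^Q$ and $\cm\ge1$.
\end{proof}

\begin{theorem}\label{tfree}
For all sufficiently large $n$, every involution-free set $A\subseteq\sym(X)$ satisfies
\[
|A|\le2\,n!\,(\log n)^{-n/20000}.
\]
\end{theorem}
\begin{proof}
Choose a frame $\cf$ and a type $\bl^*$ of value $\cm$. A block with fewer than $b$ points has $|\theta|\le1$, so by Lemma~\ref{lres} it can be deleted. We may thus assume that the blocks have sizes $m_1,\ldots,m_r\ge b$. Then $r\le L$, and $\cf$ has $e^{o(Q)}$ types. By Proposition~\ref{ptall}, all components of $\bl^*$ are flat.

Take a unit vector $f\in L^2(\cf)$, supported on $A$, with $\|\Pi_{\bl^*}f\|^2=N(\cf;\bl^*)$. Let $K=K_{m_1}\otimes\cdots\otimes K_{m_r}$. This element is the identity plus a linear combination of involutions. Since $A$ is involution-free, $\langle f,Kf\rangle=1$. Multiplying by $\prod_jw(m_j)/Z_{m_j}$ gives
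\[
\prod_j\frac{w(m_j)}{Z_{m_j}}=\sum_{\bl}\|\Pi_{\bl}f\|^2\prod_j\theta(\lam^j).
\]
The left side is at most $1$, because $Z_m\ge(zm/e)^{m/2}\ge w(m)$ for $m\ge b$.

On the right, $\bl^*$ contributes $\cm$. The other types whose components are all flat contribute nonnegative amounts, by Lemma~\ref{lflat}(1). For each remaining type, $\|\Pi_{\bl}f\|^2\le N(\cf;\bl)$, so its contribution has absolute value at most $e^{-Q/20}\cm$ by Proposition~\ref{ptall}. Hence $1\ge\cm/2$. By \eqref{em}, $|A|/n!\le2L^{-n/100}$.
\end{proof}

\section{The Chromatic Numbers of $\cg(\sym(X))$, $\cg(\mi(X))$, and $\cg(T(X))$}\label{schr}

We now return to commuting graphs. The upper bounds below all use greedy colouring in the following form. If the vertices are divided into at most $a$ classes, and each vertex commutes with at most $d$ members of its own class, itself included, then $ad$ colours suffice.

\begin{theorem}\label{tsym}
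For all sufficiently large $n=|X|$,
\[
(\log n)^{n/50000}\le\chi(\sym(X))\le16^n\,n^{n/4}.
\]
The lower bound holds for the subgraph induced on one conjugacy class of involutions, and it also holds for the alternating group on $X$.
\end{theorem}
\begin{proof}
Let $m=2\lfloor n/4\rfloor$. By Theorem~\ref{tfree}, a colouring of $\Gamma_m$ needs at least $\frac12(\log m)^{m/20000}$ colours. The lower bounds follow from Lemma~\ref{lemb}, since a product of $m$ transpositions is even.

For the upper bound, classify a permutation $\alpha$ by the three sets of points lying in its cycles of lengths $1$, $2$, and $3$. There are at most $4^n$ classes. Suppose that $\alpha$ has $a_2$ cycles of length $2$, $a_3$ cycles of length $3$, and $a_4$ longer cycles, so that $2a_2+3a_3+4a_4\le n$. Let $\beta$ commute with $\alpha$ and lie in the same class. Then $\beta$ permutes the nontrivial cycles of $\alpha$. Once this permutation is known, the number of choices for $\beta$ is at most the product of the cycle lengths, which is at most $2^n$.

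For $p=2,3$, the permutation induced on the cycles of length $p$ has order dividing $p$. Choosing its support first, we see that it has at most $2^{a_p}n^{(p-1)a_p/p}$ possibilities. So there are at most $4^nn^{a_2/2+2a_3/3+a_4}\le4^nn^{n/4}$ choices for $\beta$.
\end{proof}

In the next proposition, the lower bounds come from the known null semigroups of \cite{ABK} and \cite{Pa1}.

\begin{prop}\label{psemi}
Let $n\ge2$ and $\xi_n=\max_{1\le k\le n}k^{n-k}$. Then:
\begin{itemize}
\item[\rm(1)] $\lfloor n/2\rfloor!\le\omega(\mi(X))\le\chi(\mi(X))\le8^n\,n^{n/2}$.
\item[\rm(2)] $\xi_n\le\omega(T(X))\le\chi(T(X))\le6^n\,\xi_n$.
\end{itemize}
\end{prop}
\begin{proof}
For (1), the bijections from a fixed set of size $\lfloor n/2\rfloor$ onto a fixed disjoint set form a clique, since all their products are zero. For the upper bound, classify $\alpha\in\mi(X)$ by its domain, its image, and its set of fixed points. Recall that $\alpha$ is a disjoint union of cycles and chains. If $\beta$ lies in the same class and commutes with $\alpha$, then $\beta$ is determined by its values at the first point of each chain and at one point of each cycle of length at least $2$. There are at most $n/2$ such points.

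For (2), fix $K\subseteq X$ with $|K|=k$, and a point $o\in K$. The $k^{n-k}$ maps sending $X$ into $K$ and $K$ to $o$ form a clique. For the upper bound, classify $\alpha\in T(X)$ by its image and its set of fixed points, which gives at most $3^n$ classes. Let $\alpha$ have rank $r$, and let $\beta$ commute with $\alpha$ and lie in the same class. Every point lies on a cycle of $\alpha$ or in the forward orbit of a point outside the image. So $\beta$ is determined by its values at the $n-r$ points outside the image and at one point of each cycle of length at least $2$. This leaves at most $r^{n-\lceil r/2\rceil}\le2^n\xi_n$ choices.
\end{proof}

Since $\omega(\sym(X))\le3^{n/3}$ and $\log\xi_n\sim n\log n$, we obtain the following contrast between the group and the two semigroups.

\begin{cor}\label{cratio}
Let $n=|X|\to\infty$. Then:
\begin{itemize}
\item[\rm(1)] $\log\chi(\mi(X))\sim\log\omega(\mi(X))\sim\frac12n\log n$.
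\item[\rm(2)] $\log\chi(T(X))\sim\log\omega(T(X))\sim n\log n$.
\item[\rm(3)] $\chi(\sym(X))\ge\omega(\sym(X))^{c\log\log n}$ for an absolute constant $c>0$.
\end{itemize}
\end{cor}

\section{Problems}\label{spro}

Step~2 of Proposition~\ref{psep} discards only the sets $Y$ with more than about $n/\log n$ points, and the remaining sets must be small compared with $Q$. This is what restricts $L$ to a power of $\log n$.

\begin{prob}
Is there a constant $c>0$ such that every involution-free subset of $\sym(X)$ has at most $(n!)^{1-c}$ elements? In particular, is $\log\chi(\sym(X))$ of order $n\log n$, and is it asymptotic to $\frac14n\log n$?
\end{prob}

Proposition~\ref{psemi} leaves an exponential factor undetermined.

\begin{prob}
Are the ratios $\chi(\mi(X))/\omega(\mi(X))$ and $\chi(T(X))/\omega(T(X))$ bounded?
\end{prob}

\end{document}
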